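\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bfseries #1}.-- {\itshape #2}\par\medskip}
\newcommand{\pf}{\noindent\textit{Proof}: }
\newcommand{\eop}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\large\bfseries The Coble hypersurfaces and Schur's lemma}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\subsection*{Introduction}

Let $(A,\mathcal L)$ be a principally polarized complex abelian variety of dimension $g\ge 1$, and let $(n,\nu)$ be one of the pairs $(3,3)$, $(4,2)$. The space $V=H^0(A,\mathcal L^\nu)$ has dimension $N=\nu^g$ and defines a morphism $\varphi$ from $A$ to the space $\PP(V)$ of hyperplanes of $V$. We denote by $(T_1,\ldots,T_N)$ an arbitrary basis of $V$. The group $A_\nu$ of $\nu$-torsion points acts on $\PP(V)$, and this action comes from a representation on $V$ of a finite Heisenberg group $H$, recalled in (1.1).

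Coble's computations [C1], [C2] show that for $g=n-1$ the equations of degree $n-1$ of $\varphi(A)$ are spanned by the partial derivatives of a single invariant form: a cubic for an abelian surface, a quartic for the Kummer variety of a non-hyperelliptic curve of genus 3. Beauville showed that the reason lies in the group alone [B, Proposition 1]:

\stmt{Proposition \textmd{(Beauville)}}{Every irreducible $H$-submodule $W$ of $\Sym^{n-1}V$ has a basis $(\partial F/\partial T_1,\ldots,\partial F/\partial T_N)$, where $F\in\Sym^nV$ is invariant under $H$. The submodule $W$ determines $F$ up to a scalar.}

The proof in [B] compares two dimensions. It uses the uniqueness of the Heisenberg representation, the lifting of $\mathrm{Sp}(A_\nu)$ to automorphisms of $H$, the transitivity of $\mathrm{Sp}(A_\nu)$ on nontrivial characters, and a congruence between binomial coefficients. There is also a proof in coordinates, which goes back to Coble; for $n=4$ and any $g$ it is due to van Geemen ([vG1, Proposition 2]; see [O-P, \S 3] and [vG2, 2.3]). There one chooses a theta structure to get an explicit model of $V$, lists the invariant forms of degree $n$, and matches their derivatives with the forms of degree $n-1$ fixed by a maximal level subgroup. Mumford's description of Heisenberg modules by these fixed vectors then gives the result.

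This note gives a proof which needs only the irreducibility of $V$ and Schur's lemma. It uses no model of $V$, and the invariant forms are neither listed nor counted. The idea is that the exchange of the two factors of $V\otimes V$ is, up to a constant, the sum of the operators $h\otimes h^{-1}$ for $h\in H$. On an invariant tensor $t\in V^{\otimes n}$, each of these operators can be moved from the first two factors to the last two. Therefore
\[
(1\ \,2)\,t=(n-1\ \ n)\,t, \tag{$*$}
\]
and $t$ is symmetric as soon as it is symmetric in its last $n-1$ factors. This is the content of the Proposition (\S 1). In \S 2 we recover the Coble hypersurfaces, and give an elementary proof that they are unique among all hypersurfaces, invariant or not.

The formula for the exchange is a form of Schur's orthogonality relations; for Pauli matrices it is in common use in quantum information theory [H-L, Lemma A.2]. For $n=4$ the equality $(*)$ is also known in that subject. It follows from the dimensions computed in [Z-K-G-G, Lemma 1], and is obtained in [Si, Appendix B] from an explicit basis of invariant tensors. What I have not seen elsewhere is the derivation of $(*)$ given here, and its application to Beauville's result.

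\subsection*{1. Invariant tensors in $V^{\otimes n}$}

(1.1) The theta group of $\mathcal L^\nu$ is a central extension of $A_\nu$ by $\CC^*$. It acts irreducibly on $V$, with $\CC^*$ acting by scalar multiplication [M, \S 1, Theorem 2]. Its elements $h$ with $h^n=1$ form the group $H$ (called $H_n$ in [B]), an extension of $A_\nu$ by the group $\mu_n$ of $n$-th roots of unity. We retain only the following:
\begin{quote}
\itshape $H$ is a finite group acting irreducibly on $V$. For $h,k\in H$ we have $h^n=1$, and the elements $h^\nu$ and $khk^{-1}h^{-1}$ act on $V$ as scalars.
\end{quote}

We view $\Sym^dV$ as the space of symmetric tensors in $V^{\otimes d}$, the form $v^d$ being the tensor $v^{\otimes d}$. We view $V^*$ as the span of the $\partial/\partial T_j$. The contraction of $\partial\in V^*$ with the first factor of $F\in \Sym^nV$ is then $\frac1n\,\partial F$, as one checks on $F=v^n$.

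\medskip
(1.2) Let $W$ be an irreducible submodule of $\Sym^{n-1}V$. Like the earlier proofs, we start from the standard fact that
\begin{quote}
\itshape $(V\otimes W)^H=\operatorname{Hom}_H(V^*,W)$ is a line, spanned by an isomorphism $V^*\to W$.
\end{quote}
Let us recall why. If $h\in H$ acts on $V$ as a scalar, it acts trivially on $V\otimes W\subset V^{\otimes n}$, because $h^n=1$. If not, Schur's lemma provides $k\in H$ with $khk^{-1}=\lambda h$ on $V$ and $\lambda\neq1$, so $h$ has trace $0$ on $V$, hence on $V\otimes W$. The character of $V\otimes W$ thus has positive mean, so $(V\otimes W)^H\ne0$. Schur's lemma gives the rest.

\stmt{Proposition 1}{The line $(V\otimes W)^H$ is contained in $\Sym^nV$. Its nonzero elements are exactly the $H$-invariant forms $F$ such that $(\partial F/\partial T_1,\ldots,\partial F/\partial T_N)$ is a basis of $W$.}

\pf By Schur's lemma, $\frac{N}{|H|}\sum_h huh^{-1}=\operatorname{Tr}(u)\,1_V$ for every $u\in\operatorname{End}(V)$. Take $u=\ell(\cdot)\,x$, with $\ell\in V^*$ and $x\in V$, and evaluate at $y\in V$: we get $\frac{N}{|H|}\sum_h \ell(h^{-1}y)\,hx=\ell(x)\,y$. Since $\ell$ is arbitrary,
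\[
\frac{N}{|H|}\sum_{h\in H} hx\otimes h^{-1}y=y\otimes x. \tag{1}
\]
Let $t\in (V\otimes W)^H$ and $h\in H$. As $t$ is fixed by $h^{-1}\otimes\cdots\otimes h^{-1}$, we have
\begin{align*}
(h\otimes h^{-1}\otimes 1)\,t&=(1\otimes h^{-2}\otimes h^{-1})\,t=(1\otimes h\otimes h^{-1})\,t &&(n=3),\\
(h\otimes h^{-1}\otimes 1\otimes 1)\,t&=(1\otimes h^{-2}\otimes h^{-1}\otimes h^{-1})\,t=(1\otimes 1\otimes h\otimes h^{-1})\,t &&(n=4).
\end{align*}
The first line uses $h^3=1$. In the second, $h^{-2}$ is a scalar, which we move to the third factor, and $h^{-3}=h$. Summing over $h$ and applying (1) gives $(1\ \,2)\,t=(n-1\ \ n)\,t$. But $t$ is symmetric in its last $n-1$ factors. Hence it is also fixed by $(1\ \,2)$, and so by all permutations: $t\in\Sym^nV$.

If $t\neq 0$, the isomorphism $V^*\to W$ that it defines is $\partial\mapsto\frac1n\,\partial t$, so the derivatives of $t$ form a basis of $W$. Conversely, an invariant form whose derivatives lie in $W$ belongs to $(V\otimes W)^H$.\eop

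This proves Beauville's Proposition. Its geometric form follows as in [B]. We say that a form is \emph{singular along} $X$ if all its partial derivatives vanish on $X$.

\stmt{Corollary}{Let $X\subset\PP(V)$ be a subvariety stable under $A_\nu$, and $I$ its graded ideal. Let $K\subset \Sym^nV$ be the space of $H$-invariant forms singular along $X$. The map $V^*\otimes K\to I_{n-1}$, $\partial\otimes F\mapsto\partial F$, is bijective. Thus the partial derivatives of any basis of $K$ form a basis of $I_{n-1}$, and $K$ is a line when $\dim I_{n-1}=N$.}

\pf Write $I_{n-1}$ as a direct sum of irreducible submodules $W_i$. By Proposition 1,
\[
K=\Sym^nV\cap(V\otimes I_{n-1})^H=\bigoplus_i\,(V\otimes W_i)^H,
\]
and $V^*\otimes(V\otimes W_i)^H$ maps isomorphically onto $W_i$.\eop

\noindent\textit{Remark}.-- The group $H$ is defined in [B] for every $n$, with $\nu=n$ for $n$ odd and $\nu=n/2$ for $n$ even. It is noted there that the Proposition fails for prime $n\geq5$. In fact it fails for all $n\ge5$. By [M, \S 1], $V$ has a basis $(X_a)$, indexed by $(\mathbb Z/\nu)^g$, in which $H$ is generated by $\mu_n$, the maps $X_a\mapsto X_{a+c}$, and the maps $X_a\mapsto\chi(a)X_a$ with $\chi$ a character. Since $\nu\ge3$, we can choose $b$ with $2b\ne0$. Put $P_a=X_{a+b}X_{a-b}X_a^{n-3}$. The map $\partial/\partial X_a\mapsto P_a$ is equivariant, so its image is irreducible. If the Proposition held for this image, Schur's lemma would give a form $F$ with $\partial F/\partial X_a=P_a$ for all $a$. This is impossible, because
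\[
\partial P_0/\partial X_b=X_{-b}X_0^{n-3}\ \neq\ X_{2b}X_b^{n-3}=\partial P_b/\partial X_0 .
\]

\subsection*{2. Application: the Coble cubic and quartic}

(2.1) We return to $n=3$ or $4$, and take $g=n-1$, $\mathcal L$ symmetric, and $X=\varphi(A)$. When $n=4$ we suppose, as in [B, \S 2], that no even theta constant vanishes.

For $n=3$, the map $\Sym^2V\to H^0(A,\mathcal L^6)$ is surjective [Ko], so $\dim I_2=45-36=9$. For $n=4$, write $H^0(\ )^+$ for the even sections. The map $\Sym^2V\to H^0(A,\mathcal L^4)^+$ is bijective [vG2, 2.2], and this implies that $\Sym^3V\to H^0(A,\mathcal L^6)^+$ is surjective [Sa, Corollary 1.5]; so $\dim I_3=120-112=8$. In both cases
\[
I_{n-2}=0\qquad\text{and}\qquad\dim I_{n-1}=N .
\]
The Corollary now gives Coble's theorem: \emph{up to a scalar, exactly one nonzero invariant form $F$ of degree $n$ is singular along $X$, and its derivatives form a basis of $I_{n-1}$.}

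\medskip
(2.2) Invariance can be dropped from this statement, as shown by Laszlo [L] for the quartic and by Beauville [B, Proposition 2] for the cubic. Their argument relies on a theorem of Donagi on Jacobian ideals, and on the results of Barth and of Narasimhan and Ramanan that $X$ is the whole singular locus of $F=0$. These can be avoided. We use instead the known idea that two forms with the same polars lead to a separation of variables (see [U-Y], [W]).

\stmt{Proposition 2}{Under the hypotheses of \textup{(2.1)}, every form of degree $n$ singular along $X$ is a multiple of $F$.}

\pf These forms make up a representation of $H/\mu_n=A_\nu$, which is a sum of characters. By (2.1) it suffices to exclude a form $G\ne0$, singular along $X$, on which $A_\nu$ acts by a character $\chi\neq1$.

Since $\partial\mapsto\partial F$ is an $H$-isomorphism from $V^*$ onto $I_{n-1}$, there is a nonzero $u\in\operatorname{End}(V^*)$ with $\partial G=(u\partial)F$ for all $\partial$, and it satisfies $hu=\chi(h)\,uh$. The kernel of $u$ is stable under $H$, hence zero. Moreover $u^\nu$ commutes with $H$, so after scaling $G$ we have $u^\nu=1$. As $\nu$ is prime, $\chi$ maps onto $\mu_\nu$. Therefore $u$ has $\nu$ eigenspaces, permuted transitively by $H$, each of dimension $N/\nu=n$.

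If $\partial,\partial'$ are eigenvectors of $u$ with eigenvalues $\lambda\ne\lambda'$, then $\lambda\,\partial\partial'F=\partial\partial'G=\lambda'\,\partial\partial'F$, so $\partial\partial'F=0$. In coordinates dual to a suitably ordered basis of eigenvectors, this gives
\[
F=E(T_1,\ldots,T_n)+E'(T_{n+1},\ldots,T_N).
\]
Let $Y\subset\PP^{n-1}$ be the closure of the image of $X$ under $(T_1:\cdots:T_n)$. It is irreducible and, since $I_{n-2}=0$, \emph{it lies on no hypersurface of degree $\le n-2$.} The $n$ derivatives of $E$ are among those of $F$, so $E$ is nonzero and singular along $Y$.

The form $E$ is irreducible. Indeed, suppose $E=PQ$ with $1\le\deg P\le\deg Q$. Then $\deg P\le n-2$, so $P$ does not vanish on $Y$, and $Q$ is singular along $Y$. This is impossible, since the derivatives of $Q$ have degree $\le n-2$.

It follows that $Y$ is a point, which is excluded, or that $n=4$ and $Y$ is a curve. In the latter case a general plane section of the surface $E=0$ is an integral quartic curve, which has at most 3 singular points; hence $\deg Y\le3$. A quadric through 7 points of $Y$ then contains $Y$, a contradiction.\eop

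\renewcommand{\refname}{\centerline{\normalsize\mdseries REFERENCES}}
\end{document}
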